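\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Mod}[1]{\mathcal{M}_{0,#1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\pent}{pent}

\begin{document}
\title{The kernel and the monodromy of polylogarithms\\ in any number of variables}
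\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polylogarithms in $n$ variables define linear forms on $U\p_m$, where $\p_m$ is the Lie algebra of infinitesimal spherical pure braids with $m=n+3$ strands. Alekseev, Howarth, Naef, Ren and \v{S}evera found the joint kernel $J_m$ of these forms, and determined the Lie algebra $\kk_m=\p_m\cap J_m$ for $m=4,5$. We determine $\kk_m$ for every $m$. We also find the joint kernel of all branches of polylogarithms, and describe their monodromy group as an explicit quotient of $\pi_1(\Mod m)$. As applications, we obtain all algebraic relations between these functions, and show that on order preserving cablings of the pentagon equation they give exactly the double shuffle relations, for every $n\geq2$.
\end{abstract}

\section{Introduction}

Goncharov's multiple polylogarithms (polylogs) \cite{Gon95} are the analytic continuations of the series
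$$
L_{\ba}(x_1,\dots,x_n)=\sum_{0<r_1<\dots<r_n}\frac{x_1^{r_1}\cdots x_n^{r_n}}{r_1^{a_1}\cdots r_n^{a_n}},\qquad \ba\in\Z_{\geq1}^n .
$$
They are iterated integrals on the moduli space $\Mod m$ with $m=n+3$. By the work of Chen and Brown \cite{Chen,Brown}, they are therefore represented by linear forms on $U\p_m$, called formal polylogs. The cases $m=4,5$ underlie Furusho's proof that associators satisfy the double shuffle relations \cite{Fur}.

Alekseev, Howarth, Naef, Ren and \v{S}evera \cite{AHNRS} described the joint kernel $J_m\subset U\p_m$ of formal polylogs, introduced the Lie algebras
$$
\kk_m=J_m\cap\p_m,
$$
and computed $\kk_4$ and $\kk_5$. The interesting part of $\kk_5$ is the commutator $[\lambda,\lambda]$ of a certain ideal $\lambda\subset\p_5$. Ren \cite{Ren} has since proved a suggestion of Enriquez and Furusho: the double shuffle relations hold if and only if the defect of the pentagon equation lies in $[\lambda,\lambda]$. Related statements are due to Howarth and Ren \cite{HR} and to Markarian \cite{Mar}. We know of no computation of $\kk_m$ with $m\geq6$.

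In this note, we compute $\kk_m$ for all $m$, and then solve the same problem for all branches of polylogs and for the discrete group $\pi_1(\Mod m)$. The answers have a common shape. Place the $n+1$ marked points other than $0$ and $\infty$ on a circle. Attach to each chord the ideal generated by the corresponding generator of $\p_m$, and to each triangle the intersection of the ideals of its sides. Then the only relations satisfied by $\p_m$ acting on polylogs are the following:
\begin{center}
\emph{the ideals of crossing chords commute, and the ideal of each triangle is abelian.}
\end{center}
The same two rules, read for normal subgroups, define the monodromy group. For $m=5$ there is one triangle and no crossing, and one recovers $[\lambda,\lambda]$.

Some earlier work is close in spirit. The passage from a product of two ideals to a commutator $[\lambda,\lambda]$ has a classical counterpart in free group rings, due to Enright and to Bergman and Dicks \cite{En,BD}. Monodromy matrices of multiple polylogs were studied by Goncharov \cite{Gon01} and Zhao \cite{Zhao}; our concern is the relations between them. Crossing chords also govern the cluster polylogarithms of Matveiakin and Rudenko \cite{MR}, which form a different space of functions.

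Our starting point is the formula for formal polylogs of \cite{AHNRS}. The other tools are Lazard elimination, a triangularity argument on words, and the Magnus expansion.

The text is organized in the following way. Section~\ref{sec:results} fixes notation and states the results, and Section~\ref{sec:prelim} contains preparatory material. We compute $\kk_m$ in Section~\ref{sec:lie}, the joint kernel of all branches in Section~\ref{sec:branches}, and the monodromy group in Section~\ref{sec:groups}. Section~\ref{sec:appl} is devoted to applications.

\section{Background and main results}\label{sec:results}

Let $n\geq1$ and $m=n+3$. Points of $\Mod m$ are configurations $z_\alpha=0,z_1,\dots,z_n,z_\beta=1,z_\omega=\infty$, with labels in the ordered set
$$
\mathcal S=\{\alpha<1<\dots<n<\beta<\omega\}.
$$
We put $E=\{1,\dots,n,\beta\}$ and identify $\beta$ with $n+1$. As labels, the letters $i,j,k,l$ always denote elements of $E$.

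For $N\geq0$, $\ba\in\Z_{\geq1}^N$ and a non-decreasing map $\kappa\colon\{1,\dots,N\}\to\{1,\dots,n\}$, set
$$
L_{\ba,\kappa}=L_\ba\bigl(z_{\kappa(1)}/z_{\kappa(2)},\dots,z_{\kappa(N-1)}/z_{\kappa(N)},\,z_{\kappa(N)}\bigr),
$$
with $L_{\ba,\kappa}=1$ for $N=0$. This is a power series in $z_1,\dots,z_n$ which converges on the unit polydisc. We call its sum the \emph{principal branch}, and its continuations along loops in $\Mod m$ the \emph{branches} of the polylog.

The Lie algebra $\p_m$ has degree one generators $X_{ab}=X_{ba}$, for $a\neq b$ in $\mathcal S$. The relations are $\sum_{b\neq a}X_{ab}=0$, and $[X_{ab},X_{cd}]=0$ for distinct $a,b,c,d$. Duals are graded duals, hats denote degree completions, and parentheses denote two-sided ideals in enveloping algebras.

Let $\pi_a\colon\p_m\to\p_{m-1}$ be the map forgetting the label $a$. Its kernel is freely generated by the $X_{ab}$, any one of them being omitted. In particular, $\f=\ker\pi_\beta$ is free on
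$$
e_0=X_{\beta\omega},\qquad e_i=X_{i\beta}\quad(1\leq i\leq n).
$$
Let $\h_m$ be the subalgebra generated by the $X_{ab}$ with $a<b\leq n$. In the notation of \cite{AHNRS}, $\h_m=\C e_0\oplus s(\p_{m-1})$, where $s$ is a section of $\pi_\beta$.

Let $\Phi$ be the group-like solution, with values in $\widehat{U\p}_m$, of the equation
$$
d\Phi=\Bigl(\sum_{a<b\leq\beta}X_{ab}\,d\log(z_a-z_b)\Bigr)\Phi,
$$
normalized at the tangential base point $z_1/z_2=\dots=z_{n-1}/z_n=z_n=0$. The iterated integral attached to $\phi\in(U\p_m)^*$ is $\langle\phi,\Phi\rangle$, and this is an injective algebra homomorphism \cite{Chen,Brown}. The formal polylog $l_{\ba,\kappa}$ is the preimage of $L_{\ba,\kappa}$. The preimages of the branches will be called \emph{formal branches}. We use the following result.

\begin{Th}[{\cite[Theorems 2.1 and 2.2]{AHNRS}}]\label{th:AHNRS}
The form $l_{\ba,\kappa}$ vanishes on $U\p_m\,\h_m$. Its value on $u\in U\f$ is $(-1)^N$ times the coefficient in $u$ of the word $e_0^{a_N-1}e_{\kappa(N)}\cdots e_0^{a_1-1}e_{\kappa(1)}$. The joint kernel of these forms is the left ideal $J_m=U\p_m\,\h_m+\sum_{i<j\leq n}(e_i)(e_j)$.
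\end{Th}

Let $\lambda_{ij}$ be the Lie ideal of $\p_m$ generated by $X_{ij}$, and let $\lambda_{ijk}=\lambda_{ij}\cap\lambda_{jk}\cap\lambda_{ik}$. For $m=5$, the ideal $\lambda_{12\beta}$ is the ideal $\lambda$ of \cite{AHNRS}. Our first theorem extends \cite[Theorem 2.3]{AHNRS} to the whole range.

\begin{Th}\label{th:k}
For every $m\geq4$ we have $\kk_m=\h_m\oplus\rr_m$, where
$$
\rr_m=\sum_{i<j\leq n}[\lambda_{ij\beta},\lambda_{ij\beta}]+\sum_{i<j<k\leq n}[\lambda_{ik\beta},\lambda_{j\beta}]\ \subset\f .
$$
\end{Th}

Passing from principal branches to all branches replaces $J_m$ by a two-sided ideal, and the label $\beta$ loses its special role.

\begin{Th}\label{th:K}
The joint kernel of all formal branches is the largest two-sided ideal contained in $J_m$, and it equals
$$
K_m=\sum_{i<j<k}(X_{ik})\,(\ker\pi_j).
$$
The intersection $K_m\cap\p_m$ is the largest Lie ideal of $\p_m$ contained in $\kk_m$, and it equals
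$$
\cc_m=\sum_{i<j<k}[\lambda_{ijk},\lambda_{ijk}]+\sum_{i<j<k<l}[\lambda_{ik},\lambda_{jl}].
$$
\end{Th}

Next, fix a base point with $0<z_1<\dots<z_n<1$, and let $\Gamma_m=\pi_1(\Mod m)$. Let $\Lambda_{ij}\subset\Gamma_m$ be the normal closure of a meridian of the divisor $z_i=z_j$, and let $\Lambda_{ijk}=\Lambda_{ij}\cap\Lambda_{jk}\cap\Lambda_{ik}$. Let $H_m\subset\Gamma_m$ be the subgroup represented by loops in the region $|z_1|,\dots,|z_n|<1$.

\begin{Th}\label{th:group}
A loop acts trivially on all branches of all polylogs $L_{\ba,\kappa}$ if and only if it belongs to
$$
\mathcal C_m=\prod_{i<j<k}[\Lambda_{ijk},\Lambda_{ijk}]\prod_{i<j<k<l}[\Lambda_{ik},\Lambda_{jl}].
$$
Thus the monodromy group of polylogs is $\Gamma_m/\mathcal C_m$. The joint stabilizer of the principal branches is $\mathcal C_mH_m$.
\end{Th}

\section{Ideals, modules and monodromy}\label{sec:prelim}

In this Section, we describe the ideals $\lambda_{ij}$ and $\lambda_{ijk}$, and translate our questions into questions about the module $U\p_m/J_m$.

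\subsection{Chords and triangles}

We also write $\pi_a$ for the forgetful map $\Gamma_m\to\Gamma_{m-1}$. For $m=5$, the Lie algebra part of the next lemma is essentially contained in \cite[Section 6]{AHNRS}.

\begin{Lemma}\label{lem:chords}
Let $m\geq5$. Then $\lambda_{ij}=\ker\pi_i\cap\ker\pi_j$, and this is the ideal generated by $X_{ij}$ in the free Lie algebra $\ker\pi_j$. Moreover,
$$
\lambda_{ijk}=\ker\pi_i\cap\ker\pi_j\cap\ker\pi_k=[\lambda_{ij},\lambda_{jk}].
$$
The same statements hold for $\Lambda_{ij}$ and $\Lambda_{ijk}$, with normal closures in place of ideals.
\end{Lemma}

\begin{proof}
Take the $X_{aj}$ with $a\neq\omega$ as free generators of $\ker\pi_j$. The map $\pi_i$ kills $X_{ij}$ and sends the others to free generators of the kernel of $\pi_j$ in $\p_{m-1}$. Hence $\ker\pi_i\cap\ker\pi_j$ is the ideal of $\ker\pi_j$ generated by $X_{ij}$. Being also an ideal of $\p_m$, it equals $\lambda_{ij}$.

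It follows that $\lambda_{ijk}=\lambda_{ij}\cap\lambda_{jk}$ is spanned by the Lie monomials containing both $X_{ij}$ and $X_{jk}$. In such a monomial, a minimal sub-bracket containing both letters lies in $[\lambda_{ij},\lambda_{jk}]$, and hence so does the monomial.

In the group case, $\ker\pi_j$ is the fundamental group of a sphere with $m-1$ punctures, and $\pi_i$ fills in one puncture. This gives the first claim as before. For the second, choose a standard basis of $\ker\pi_j$ containing loops around $z_i$ and $z_k$. Write $\ker\pi_j=(G*G')\rtimes F_0$, where $F_0$ is generated by the other basis elements, and $G$, $G'$ by the $F_0$-conjugates of these two loops. Then $\Lambda_{ij}\cap\Lambda_{jk}$ is the kernel of $G*G'\to G\times G'$. This kernel is $[G,G']\subset[\Lambda_{ij},\Lambda_{jk}]$, and the opposite inclusion is clear.
\end{proof}

\subsection{The module $M$}

Call a word in $e_0,\dots,e_n$ \emph{monotone} if its nonzero indices weakly decrease from left to right. The other words span the ideal $T=\sum_{i<j\leq n}(e_i)(e_j)$ of $U\f$. By Theorem~\ref{th:AHNRS},
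$$
M:=U\p_m/J_m=U\f/I,\qquad I=T+U\f\,e_0 .
$$
Thus $M$ has a basis of monotone words not ending in $e_0$, including the empty word. We call them \emph{basis words}; all other words vanish in $M$.

The Lie algebra $\f$ acts on $M$ by left multiplication, and $\h_m$ acts through its adjoint action on $U\f$. Put $e_\alpha=X_{\alpha\beta}=-e_0-\dots-e_n$. For distinct $a,b\in\{\alpha,1,\dots,n\}$, the relations of $\p_m$ show that the derivation $\partial_{ab}=\ad X_{ab}$ is given by
\begin{equation}\label{eq:der}
\partial_{ab}e_a=[e_a,e_b],\qquad\partial_{ab}e_b=[e_b,e_a],\qquad\partial_{ab}e_c=0\quad(c\neq a,b).
\end{equation}
In particular, $\partial_{ab}$ acts on a word by inserting one letter next to a letter different from $e_0$.

\subsection{The monodromy representation}

Continuation along $\gamma\in\Gamma_m$ replaces $\Phi$ by $\Phi\rho(\gamma)$. We compose loops in the order which makes $\rho\colon\Gamma_m\to\exp\hat\p_m$ a homomorphism. We need two standard properties:
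\begin{itemize}
\item[(a)] a meridian of the divisor $z_a=z_b$ is sent to a conjugate of $\exp(2\pi\sqrt{-1}\,X_{ab})$;
\item[(b)] $\rho$ commutes with $\pi_\beta$, up to conjugation.
\end{itemize}
The first holds because the connection has residue $X_{ab}$ along the divisor. The second holds because $\pi_\beta$ takes the connection to the pullback of the one on $\Mod{m-1}$. By (a), the image of $\rho$ spans a dense subspace of $\widehat{U\p}_m$.

\begin{Lemma}\label{lem:ann}
The joint kernel of formal branches is the annihilator $\Ann M$, which is the largest two-sided ideal in $J_m$. A loop $\gamma$ fixes all principal branches if and only if $\rho(\gamma)-1\in\hat J_m$. It fixes all branches if and only if $\rho(\gamma)-1\in\widehat{\Ann M}$.
\end{Lemma}

\begin{proof}
The formal branches are the forms $u\mapsto l_{\ba,\kappa}(u\rho(\delta))$ with $\delta\in\Gamma_m$. By density, their joint kernel is $\{u\mid u\,U\p_m\subset J_m\}=\Ann M$.

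The loop $\gamma$ fixes all the functions $\langle l_{\ba,\kappa},\Phi\rho(\delta)\rangle$, for a given $\delta$, if and only if $\Phi\,(\rho(\gamma)-1)\rho(\delta)$ takes values in $\hat J_m$. The factor $\Phi$ can be dropped, since it is invertible and $\hat J_m$ is a left ideal. Now take $\delta=1$, respectively all $\delta$.
\end{proof}

\section{Polylogs and free Lie algebras}\label{sec:lie}

In this Section, we compute $\kk_m$ and the quotient $\mathfrak{pl}_m=\p_m/\kk_m$.

\subsection{Elimination of $e_0$}

Let $\n\subset\f$ be the ideal generated by $e_1,\dots,e_n$, so that $\p_m=\n\oplus\h_m$. By Lazard elimination \cite{Reu}, $\n$ is the free Lie algebra $\LL(Y)$ on
$$
Y=Y_1\sqcup\dots\sqcup Y_n,\qquad Y_i=\{\ad_{e_0}^r e_i\mid r\geq0\}.
$$
We say that the letters of $Y_i$ have \emph{colour} $i$. By Lemma~\ref{lem:chords}, $\lambda_{i\beta}$ is spanned by the Lie monomials in $Y$ containing the colour $i$, and $\lambda_{ij\beta}$ by those containing both colours $i$ and $j$.

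Let $\mathfrak y_i\subset U\n$ be the two-sided ideal generated by $Y_i$, and put
$$
T_0=\sum_{i<j\leq n}\mathfrak y_i\mathfrak y_j,\qquad A=U\n/T_0 .
$$
The algebra $A$ has a basis of words in $Y$ with weakly decreasing colours, which we again call monotone.

We have $U\f=U\n\otimes\C[e_0]$, and $\ad_{e_0}$ preserves each $\mathfrak y_i$. Hence $(e_i)=\mathfrak y_i\otimes\C[e_0]$ and $T=T_0\otimes\C[e_0]$. Therefore $I=T_0\oplus U\f\,e_0$, and
\begin{equation}\label{eq:T0}
U\n\cap J_m=U\n\cap T=T_0,\qquad M\cong A .
\end{equation}

\subsection{Computation of $\kk_m$ and $\mathfrak{pl}_m$}

\begin{Prop}\label{prop:lie}
The kernel of the map $\n\to A$ is $\rr_m$. Its image is the direct sum of $\LL(Y_1),\dots,\LL(Y_n)$ and of the span of all monotone words with at least two colours.
\end{Prop}

\begin{proof}
For $i<j<k\leq n$ we have
$$
\lambda_{ik\beta}\lambda_{j\beta}\subset\mathfrak y_i\mathfrak y_j,\qquad
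\lambda_{j\beta}\lambda_{ik\beta}\subset\mathfrak y_j\mathfrak y_k ,
$$
and for $i<j\leq n$ we have $\lambda_{ij\beta}\lambda_{ij\beta}\subset\mathfrak y_i\mathfrak y_j$. So $\rr_m$ lies in the kernel.

For $2\leq k\leq n$, put $Y_{<k}=Y_1\sqcup\dots\sqcup Y_{k-1}$, and let $\dd_k$ be the kernel of
$$
\LL(Y_k\sqcup Y_{<k})\to\LL(Y_k)\times\LL(Y_{<k}).
$$
It is spanned by the Lie monomials with at least two colours, the largest of which is $k$. Hence
$$
\n=\bigoplus_{i=1}^n\LL(Y_i)\oplus\bigoplus_{k=2}^n\dd_k .
$$
We have $\dd_k\subset\sum_{i<k}\lambda_{ik\beta}$, and $[\lambda_{ik\beta},\lambda_{jk\beta}]\subset[\lambda_{ik\beta},\lambda_{j\beta}]$ for $i<j<k$. It follows that $[\dd_k,\dd_k]\subset\rr_m$.

As an ideal, $\dd_k$ is generated by the brackets $[y,y']$ with $y\in Y_k$ and $y'\in Y_{<k}$. The operators $\ad_y$ and $\ad_{y'}$ commute on $\dd_k/[\dd_k,\dd_k]$. So this quotient is spanned by the elements
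$$
[w]=\ad_{y_1}\cdots\ad_{y_{p-1}}\bigl[\dots[[y_p,y'_1],y'_2],\dots,y'_q\bigr],
$$
indexed by the words $w=y_1\cdots y_p\,y'_1\cdots y'_q$ with $p,q\geq1$, $y_t\in Y_k$ and $y'_t\in Y_{<k}$.

Suppose that $w$ is not monotone. Then some consecutive letters $y'_t,y'_{t+1}$ have colours $i<j$, and $j<k$. The sub-bracket ending with $y'_{t+1}$ lies in $[\lambda_{ik\beta},\lambda_{j\beta}]$, so that $[w]\in\rr_m$.

Suppose that $w$ is monotone. In the expansion of $[w]$, every term other than $w$ has a letter $y'_t$ to the left of a letter of colour $k$. So the image of $[w]$ in $A$ is $w$.

We conclude that $\n$ is spanned by $\rr_m$, the $\LL(Y_i)$, and the $[w]$ with $w$ monotone. Each $\LL(Y_i)$ embeds in the span of the words of colour $i$. The elements $[w]$ map bijectively to the monotone words with at least two colours. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:k}]
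Since $\p_m=\n\oplus\h_m$ and $\h_m\subset J_m$, we have $\kk_m=\h_m\oplus(\n\cap J_m)$. By \eqref{eq:T0} and Proposition~\ref{prop:lie}, $\n\cap J_m=\n\cap T_0=\rr_m$.
\end{proof}

\begin{Cor}\label{cor:pl}
As a subspace of $M$,
$$
\mathfrak{pl}_m=\LL(Y_1)\oplus\dots\oplus\LL(Y_n)\oplus M^{\geq2},
$$
where $M^{\geq2}$ is spanned by the basis words in which at least two of the letters $e_1,\dots,e_n$ occur. If $P(t)$ is the Poincar\'e series of the free Lie algebra on two generators, then that of $\mathfrak{pl}_m$ is
$$
n\bigl(P(t)-t\bigr)+\sum_{r=2}^n\binom nr\Bigl(\frac t{1-2t}\Bigr)^r .
$$
\end{Cor}

\begin{proof}
The isomorphism $M\cong A$ preserves the degree in each $e_i$, so the first claim restates Proposition~\ref{prop:lie}. The second follows because the nonempty words of a given colour have generating series $t/(1-2t)$.
\end{proof}

\begin{Rem}
No summand of $\rr_m$ can be omitted. For $[\lambda_{ij\beta},\lambda_{ij\beta}]$, this is seen by setting all other colours to zero. The summand $[\lambda_{ik\beta},\lambda_{j\beta}]$ is the only one with a nonzero component of the multidegree of $[[e_i,e_k],e_j]$.
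\end{Rem}

\section{Branches of polylogs and two-sided ideals}\label{sec:branches}

In this Section, we determine $\Ann M$ by exhibiting a monomial basis of $U\p_m/\Ann M$. We write $K_m$ and $\cc_m$ for the explicit sums in Theorem~\ref{th:K}. For $j\leq n$, let $M_j\subset M$ be the span of the basis words containing $e_j$. It is a submodule by \eqref{eq:der}.

\begin{Prop}\label{prop:easy}
We have $K_m\subset\Ann M$.
\end{Prop}

\begin{proof}
Let $i<j<k$. The ideal $\ker\pi_j$ is generated by $e_j$ and by the $X_{aj}$ with $a\leq n$. By \eqref{eq:der}, all of them map $M$ into $M_j$. Since $M_j$ is a submodule, it remains to show that $X_{ik}M_j=0$.

If $k=\beta$, then $X_{ik}$ puts $e_i$ to the left of $e_j$, and the result is not monotone. If $k\leq n$, then $\partial_{ik}$ produces words in which $e_i$ and $e_k$ are adjacent and $e_j$ occurs elsewhere. In such a word, either $e_j$ is to the left of $e_k$, or $e_i$ is to the left of $e_j$. Again it is not monotone.
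\end{proof}

\subsection{Admissible monomials}

For $2\leq k\leq n+1$, let $\f^{(k)}\subset\p_m$ be the subalgebra generated by the $X_{ak}$ with $a<k$. Recall that $\p_m$ is the quotient of the Drinfeld--Kohno Lie algebra on the labels $\alpha,1,\dots,n,\beta$ by the sum of its generators. The usual decomposition of the latter into free Lie algebras gives
$$
\p_m=\f^{(n+1)}\oplus\f^{(n)}\oplus\dots\oplus\f^{(2)},\qquad\f^{(n+1)}=\f .
$$
The subspace $\p^{(k)}=\f^{(k)}\oplus\dots\oplus\f^{(2)}$ is a subalgebra, and we put $\p^{(1)}=0$. Forgetting the labels $k+1,\dots,n+1$ identifies $\p^{(k)}$ with $\p_{k+2}$, with $k$ in the role of $\beta$. The free generators of $\f^{(k)}$ which correspond to $e_0,\dots,e_{k-1}$ are
$$
e_0^{(k)}=-\sum_{a<k}X_{ak},\qquad e_i^{(k)}=X_{ik}\quad(1\leq i<k).
$$

By the PBW theorem, $U\p_m$ has a basis of monomials $w_{n+1}w_n\cdots w_2$, where $w_k$ is a word in the generators of $\f^{(k)}$. Call such a monomial \emph{admissible} if
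\begin{itemize}
\item every $w_k$ is monotone, and
\item $w_j=1$ whenever $i<j<k$ and $X_{ik}$ occurs in $w_k$.
\end{itemize}
A monomial which is not admissible has a letter $X_{ik}$ to the left of a letter from $\ker\pi_j$, for some $i<j<k$. So it belongs to $K_m$.

To show that admissible monomials act independently, we find the modules for smaller $m$ inside $M$.

\begin{Lemma}\label{lem:sub}
Let $1\leq i\leq n$, and let $M'$ be the module $U\p_{i+2}/J_{i+2}$ over $\p^{(i)}\cong\p_{i+2}$, with $M'=\C$ for $i=1$. Let $v,v'$ be basis words of $M'$, and let $u\in U\p^{(i)}$. Then the coefficient of $e_iv'$ in $u\cdot(e_iv)\in M$ equals the coefficient of $v'$ in $u\cdot v\in M'$.
\end{Lemma}

\begin{proof}
Let $Q\subset M_i$ be spanned by those basis words of $M_i$ which begin with $e_0$ or contain at least two letters with indices $\geq i$. By \eqref{eq:der}, $Q$ is stable under $\h_m\supset\p^{(i)}$. The remaining basis words of $M_i$ are the words $e_iv$. So $v\mapsto e_iv$ is a linear isomorphism $M'\to M_i/Q$, and it suffices to check that it commutes with the generators of $\p^{(i)}$.

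Modulo $Q$, any letter of index $\geq i$ to the right of $e_i$ can be set to zero. This turns $e_\alpha$ into $-e_0-\dots-e_{i-1}$, its counterpart for $M'$. For $a<b<i$ we have $\partial_{ab}(e_iv)=e_i\partial_{ab}(v)$, which settles these generators. For $a<i$ we have
$$
\partial_{ai}(e_iv)=e_ie_av-e_ae_iv+e_i\partial_{ai}(v).
$$
The last term lies in $Q$, since every word in $\partial_{ai}(v)$ contains $e_i$. So does the middle term: the word $e_ce_iv$ vanishes for $1\leq c<i$, and it lies in $Q$ for $c=0$ and for $c\geq i$. Hence $X_{ai}$ acts by $v\mapsto e_av$. This is its action on $M'$, where $i$ plays the role of $\beta$.
\end{proof}

\begin{Prop}\label{prop:indep}
Admissible monomials act on $M$ by linearly independent operators.
\end{Prop}

\begin{proof}
We use induction on $n$, starting from the trivial case $\p_3=0$, $M=\C$. For a monotone word $w$ in $e_0,\dots,e_n$, let $i(w)$ be the smallest nonzero index occurring in $w$, or $n$ if there is none. A linear combination of admissible monomials has the form
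$$
u=\sum_w w\,u_w,
$$
where $w$ runs over monotone words and $u_w$ is a linear combination of admissible monomials of $U\p^{(i(w))}$.

Suppose that $u\neq0$ and $uM=0$. Choose a shortest $w$ with $u_w\neq0$, and put $i=i(w)$. Let $v,v'$ be basis words of the module $M'$ of Lemma~\ref{lem:sub}. Then $we_iv'$ is a basis word of $M$, and we compute its coefficient in $u\cdot(e_iv)$.

Every vector $u_{w'}\cdot(e_iv)$ lies in $M_i$. So the term $w'u_{w'}$ can contribute only through a factorization $we_iv'=w'v''$ in which $v''$ contains $e_i$. As $v'$ does not contain $e_i$, the word $w'$ is then a prefix of $w$. By minimality, $w'=w$.

The coefficient in question is therefore that of $e_iv'$ in $u_w\cdot(e_iv)$. By Lemma~\ref{lem:sub}, it is the coefficient of $v'$ in $u_w\cdot v$. Since it vanishes for all $v$ and $v'$, the element $u_w$ annihilates $M'$. The induction hypothesis gives $u_w=0$, a contradiction.
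\end{proof}

\subsection{Computation of $K_m$ and $\cc_m$}

\begin{proof}[Proof of Theorem \ref{th:K}]
The span of the non-admissible monomials is contained in $K_m$, and $K_m\subset\Ann M$ by Proposition~\ref{prop:easy}. By Proposition~\ref{prop:indep}, these three spaces coincide. Together with Lemma~\ref{lem:ann}, this proves the first assertion.

A Lie ideal contained in $\kk_m$ kills the cyclic vector of $M$, hence all of $M$. So $K_m\cap\p_m$ is the largest such ideal. It contains $\cc_m$ because, by Lemma~\ref{lem:chords},
$$
\lambda_{ijk}\lambda_{ijk}\subset(X_{ik})(\ker\pi_j),\qquad
\lambda_{ik}\lambda_{jl}\subset(X_{ik})(\ker\pi_j),\qquad
\lambda_{jl}\lambda_{ik}\subset(X_{jl})(\ker\pi_k),
$$
where $i<j<k$, respectively $i<j<k<l$.

Conversely, let $\xi=\sum_k\xi_k\in K_m$ with $\xi_k\in\f^{(k)}$. A monomial with a single nontrivial factor $w_k$ is admissible if and only if $w_k$ is monotone. Hence each $\xi_k$ is a combination of non-monotone words. By \eqref{eq:T0} and Proposition~\ref{prop:lie}, we have $\f\cap T=\rr_m$. Applying this to $\p_{k+2}$, we see that $\xi_k$ lies in the copy $\rr^{(k)}\subset\f^{(k)}$ of $\rr_{k+2}$. Finally,
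$$
\rr^{(k)}\subset\sum_{i<j<k}[\lambda_{ijk},\lambda_{ijk}]+\sum_{i<j<l<k}[\lambda_{ilk},\lambda_{jk}]\subset\cc_m,
$$
where $k$ is fixed and we have used $\lambda_{ilk}\subset\lambda_{il}$.
\end{proof}

The proof also shows that
\begin{equation}\label{eq:c}
\cc_m=\rr^{(n+1)}\oplus\dots\oplus\rr^{(2)},\qquad\cc_m\cap\f=\rr_m,\qquad\kk_m=\h_m+\cc_m .
\end{equation}

\begin{Rem}
Write an iterated integral on $\Mod m$ as a combination of words in the forms $\omega_{ab}=d\log(z_a-z_b)$, where $a<b\leq\beta$ and $(a,b)\neq(\alpha,\beta)$. By Theorem~\ref{th:K}, it is a linear combination of branches of polylogs if and only if the following holds for all $i<j<k$: in no word is a form involving the label $j$ integrated before $\omega_{ik}$.
\end{Rem}

\section{Polylogs and free groups}\label{sec:groups}

In this Section, we prove a discrete version of Proposition~\ref{prop:lie} and deduce Theorem~\ref{th:group}.

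\subsection{A subgroup of the free group}

Let $F$ be the free group on $g_0,\dots,g_n$, and let $N_i$ be the normal closure of $g_i$. With all indices in $\{1,\dots,n\}$, put
$$
R=\prod_{i<j}\bigl[[N_i,N_j],[N_i,N_j]\bigr]\prod_{i<j<k}\bigl[[N_i,N_k],N_j\bigr].
$$
The Magnus expansion $\theta\colon F\to\exp\hat\f$, defined by $g_i\mapsto\exp e_i$, is injective \cite{MKS}.

For $i\geq1$, let $G_i$ be generated by the elements $g_0^rg_ig_0^{-r}$, $r\in\Z$. The kernel of the projection $F\to\langle g_0\rangle$ is the free product $G=G_1*\dots*G_n$, and $\theta(G_i)\subset\exp\hat\LL(Y_i)$.

\begin{Prop}\label{prop:group}
For $g\in F$, we have $\theta(g)\in\exp\hat\rr_m$ if and only if $g\in R$.
\end{Prop}

\begin{proof}
Since $\theta(N_i)\subset\exp\hat\lambda_{i\beta}$, we have $\theta(R)\subset\exp\hat\rr_m$. We prove the converse by induction on $n$; for $n=1$ it is the injectivity of $\theta$. Let $\theta(g)\in\exp\hat\rr_m$. Then $\log\theta(g)$ has no linear term, so $g\in G$.

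\emph{Step 1: reduction to commutators.}
Put $G'=G_1*\dots*G_{n-1}$, and let $D$ be the kernel of $G_n*G'\to G_n\times G'$. Write $g=dab$ with $d\in D$, $a\in G_n$ and $b\in G'$. Setting $e_1=\dots=e_{n-1}=0$ gives $\theta(a)=1$, so $a=1$. Setting $e_n=0$ gives $b\in R$ by induction. We may thus assume that $g\in D$.

Since $D\subset\prod_{i<n}[N_i,N_n]$ and $[N_j,N_n]\subset N_j$, we have $[D,D]\subset R$. The group $D$ is generated by the commutators $c(a,b)=b^{-1}aba^{-1}$ with $a\in G_n$ and $b\in G'$. Let $\Delta$ denote the augmentation ideal of an integral group ring. We obtain a surjective homomorphism
$$
\chi\colon\Delta(G_n)\otimes\Delta(G')\to D/[D,D],\qquad(a-1)\otimes(b-1)\mapsto c(a,b).
$$
By the identity $c(a,bb')=b'^{-1}c(a,b)b'\cdot c(a,b')$, the map $\chi$ turns right multiplication by $b'\in G'$ into conjugation by $b'$.

\emph{Step 2: elements of $R$.}
Let $\mathfrak b_i\subset\Z G'$ be the two-sided ideal generated by $G_i-1$, and put $\mathfrak b=\sum_{i<j<n}\mathfrak b_i\mathfrak b_j$. The ideal $\mathfrak b_i$ is spanned by elements $(b-1)b'$ with $b\in N_i\cap G'$ and $b'\in G'$. Hence $\chi(\Delta(G_n)\otimes\mathfrak b_i)$ is represented by elements of $[N_i,N_n]$. Right multiplication by $b-1$ with $b\in N_j\cap G'$ corresponds to taking a commutator with $b$. Therefore
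\begin{equation}\label{eq:chi}
\chi(\Delta(G_n)\otimes\mathfrak b)\subset(R\cap D)/[D,D].
\end{equation}

\emph{Step 3: there are no others.}
Let $\bar\theta\colon\Z G\to\hat A$ be the ring homomorphism induced by $\theta$. It kills $\mathfrak b$ and $\Delta(G')\Delta(G_n)$, and $\bar\theta(g)=1$. From $c(a,b)-1=b^{-1}(ab-ba)a^{-1}$ we get
$$
\bar\theta(c(a,b))-1=\bar\theta\bigl((a-1)(b-1)\bigr).
$$
The product of any two such elements is zero. So $d\mapsto\bar\theta(d)-1$ is a homomorphism from $D$ to the additive group of $\hat A$, and its composition with $\chi$ is $\xi\otimes\eta\mapsto\bar\theta(\xi\eta)$.

For $b_i\in G_i$ and $b_j\in G_j$ with $i<j<n$, we have $b_ib_j\equiv b_i+b_j-1$ modulo $\mathfrak b$. By induction on the length of reduced words in the free product, $\Z G'/\mathfrak b$ is spanned by the products $b_{n-1}\cdots b_1$ with $b_i\in G_i$. We can therefore write the class of $g$ as $\chi(\xi_1+\xi_2)$, where $\xi_2\in\Delta(G_n)\otimes\mathfrak b$ and $\xi_1$ is an integer combination of tensors $b_n\otimes b_{n-1}\cdots b_1$. The image of $\xi_1$ in $\hat A$ is zero.

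Multiplication identifies $A$ with $U\LL(Y_n)\otimes\dots\otimes U\LL(Y_1)$ as a graded vector space. In the completion of this Hopf algebra, the elements $\bar\theta(b_n\cdots b_1)$ are group-like. They are pairwise distinct by the injectivity of $\theta$, and hence linearly independent. So $\xi_1=0$, and $g\in R$ by \eqref{eq:chi}.
\end{proof}

\subsection{The monodromy group}

The kernel of $\pi_\beta\colon\Gamma_m\to\Gamma_{m-1}$ is the fundamental group of the fibre, which consists of the rescalings $(tz_1,\dots,tz_n)$ of the base point. We identify it with $F$ by a standard basis, in which $g_0$ is the circle $|t|=1$ and $g_i$ is a meridian of $z_i=z_\beta$. Note that $g_0$ is a meridian of $z_\beta=z_\omega$, and that $g_0\in H_m$. By Lemma~\ref{lem:chords}, $R\subset\mathcal C_m$.

\begin{Lemma}\label{lem:fibre}
If $g\in F$ and $\rho(g)\in\exp\hat\rr_m$, then $g\in R$.
\end{Lemma}

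\begin{proof}
By property (a), $\log\rho(g_i)$ is conjugate to $2\pi\sqrt{-1}\,e_i$. So it lies in $\hat\f$, and in $\hat\lambda_{i\beta}$ if $i\geq1$. Let $\tau$ be the continuous endomorphism of $\hat\f$ given by $e_i\mapsto\log\rho(g_i)$. Then $\rho=\tau\theta$ on $F$.

The map $\tau$ preserves each $\hat\lambda_{i\beta}$, hence also $\hat\rr_m$. It is injective on $\hat\f/\hat\rr_m$, since it multiplies the term of lowest degree by a power of $2\pi\sqrt{-1}$. Thus $\theta(g)\in\exp\hat\rr_m$, and Proposition~\ref{prop:group} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:group}]
By Lemma~\ref{lem:ann} and Theorem~\ref{th:K}, a loop $\gamma$ fixes all branches if and only if $\rho(\gamma)\in\exp\hat\cc_m$. Property (a) gives $\rho(\Lambda_{ij})\subset\exp\hat\lambda_{ij}$, so this holds for all $\gamma\in\mathcal C_m$.

We prove the converse by induction on $m$, starting from $\Gamma_3=1$. Let $\rho(\gamma)\in\exp\hat\cc_m$. By property (b) and the inclusion $\pi_\beta(\cc_m)\subset\cc_{m-1}$, the induction hypothesis gives $\pi_\beta(\gamma)\in\mathcal C_{m-1}$. For indices at most $n$, the surjection $\pi_\beta$ maps $\Lambda_{ij}$ and $\Lambda_{ijk}=[\Lambda_{ij},\Lambda_{jk}]$ onto their counterparts in $\Gamma_{m-1}$. Hence $\mathcal C_{m-1}\subset\pi_\beta(\mathcal C_m)$.

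After multiplying $\gamma$ by an element of $\mathcal C_m$, we may therefore assume that $\gamma\in F$. Then $\log\rho(\gamma)\in\hat\cc_m\cap\hat\f=\hat\rr_m$ by \eqref{eq:c}. Lemma~\ref{lem:fibre} gives $\gamma\in R\subset\mathcal C_m$.

It remains to find the stabilizer of the principal branches. They are holomorphic on the polydisc, so the stabilizer contains $H_m$, and hence $\mathcal C_mH_m$. The region $|z_1|,\dots,|z_n|<1$ of $\Mod m$ fibres over $\Mod{m-1}$ with a punctured disc as fibre. So $H_m$ surjects onto $\Gamma_{m-1}$. Since $g_0\in H_m$, we obtain $\Gamma_m=GH_m$.

Suppose that $g\in G$ fixes the principal branches. We have $\rho(g)\in\exp\hat\n$, so Lemma~\ref{lem:ann} and \eqref{eq:T0} give $\rho(g)-1\in\hat T_0$. By Proposition~\ref{prop:lie}, $\rho(g)\in\exp\hat\rr_m$. Hence $g\in R\subset\mathcal C_m$.
\end{proof}

\section{Applications}\label{sec:appl}

In this Section, we draw consequences for relations between polylogs and for the pentagon equation.

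\subsection{Algebraic relations}

Polylogs with constant $\kappa$ are functions of a single variable $z_i$, and they satisfy the shuffle relations. These account for all algebraic relations between the $L_{\ba,\kappa}$.

\begin{Cor}
The functions $L_{\ba,\kappa}$ with non-constant $\kappa$ are algebraically independent over the field generated by $\C(z_1,\dots,z_n)$ and the polylogs with constant $\kappa$.
\end{Cor}

\begin{proof}
By the PBW theorem, the dual of the enveloping algebra of a positively graded Lie algebra $\mathfrak g$ of finite type is a polynomial algebra. Any homogeneous family which restricts to a basis of $\mathfrak g^*$ is a set of free generators.

The forms $l_{\ba,\kappa}$ with $\kappa\equiv i$, together with the counit, span a subalgebra of $(U\p_m)^*$. It is pulled back from $\p_4=\LL(e_0,e_i)$, and it is dual to the coalgebra $U\p_4/U\p_4\,e_0\cong U\LL(Y_i)$. So it is generated by a homogeneous family $\mathcal B_i$ which restricts to a basis of $\LL(Y_i)^*$. By Corollary~\ref{cor:pl}, the families $\mathcal B_1,\dots,\mathcal B_n$ and the forms $l_{\ba,\kappa}$ with non-constant $\kappa$ together restrict to a basis of $\mathfrak{pl}_m^*\subset\p_m^*$. Hence they are algebraically independent in $(U\p_m)^*$.

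Finally, we recall why linearly independent forms $\phi_r$ give functions which are linearly independent over $\C(z_1,\dots,z_n)$. Suppose that $\sum f_r\langle\phi_r,\Phi\rangle=0$ with $f_r$ rational. Continuing along all loops and using density, we get $\sum f_r(z)\phi_r(\Phi(z)u)=0$ for all $u\in\widehat{U\p}_m$. Thus $\sum f_r(z)\phi_r=0$ for generic $z$, and all $f_r$ vanish.
\end{proof}

\subsection{Cablings of the pentagon equation}

Let $\lambda=\lambda_{12\beta}\subset\p_5$. For a Lie polynomial $\psi$ in two variables with terms of degree at least $3$, put
\begin{align*}
\pent(\psi)={}&\psi(X_{\alpha1},X_{12})+\psi(X_{\alpha1}+X_{\alpha2},X_{1\beta}+X_{2\beta})+\psi(X_{12},X_{2\beta})\\
&-\psi(X_{\alpha2}+X_{12},X_{2\beta})-\psi(X_{\alpha1},X_{12}+X_{1\beta}).
\end{align*}
This element is killed by $\pi_1$, $\pi_2$ and $\pi_\beta$, so it lies in $\lambda$. By \cite[Theorem 1.2]{Ren}, $\psi$ belongs to the double shuffle Lie algebra $\mathfrak{dmr}_0$ if and only if $\pent(\psi)\in[\lambda,\lambda]$.

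Let $B=(B_\alpha,B_1,B_2,B_\beta)$ be disjoint nonempty subsets of the set $\mathcal S\setminus\{\omega\}$ of labels of $\p_m$. The cabling $\xi\mapsto\xi^B$ is the homomorphism from $\ker\pi_\beta\subset\p_5$ to $\p_m$ given by
$$
X_{a\beta}\mapsto\sum_{a'\in B_a,\;b'\in B_\beta}X_{a'b'}\qquad(a=\alpha,1,2).
$$
We call $B$ \emph{ordered} if $B_\alpha<B_1<B_2<B_\beta$. The equations attached to the pentagonal faces of the associahedron $0<z_1<\dots<z_n<1$ have the form $\pent(\psi)^B=0$ with $B$ ordered. One may ask whether polylogs in many variables extract new relations from them. They do not.

\begin{Cor}
Let $\xi\in\lambda$. For each $m\geq5$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\xi\in[\lambda,\lambda]$;
\item[(ii)] $\xi^B\in\cc_m$ for all ordered $B$;
\item[(iii)] $\xi^B\in\kk_m$ for all ordered $B$.
\end{enumerate}
For $\xi=\pent(\psi)$, each of them is thus equivalent to $\psi\in\mathfrak{dmr}_0$. On the other hand, if $\xi^B\in\kk_m$ for all $m$ and all $B$, ordered or not, then $\xi=0$.
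\end{Cor}

\begin{proof}
Let $B$ be ordered. The ideal $\lambda$ is spanned by Lie monomials containing $X_{1\beta}$ and $X_{2\beta}$. By Lemma~\ref{lem:chords}, its cabling lies in the sum of the $\lambda_{ijk}$ with $(i,j,k)\in B_1\times B_2\times B_\beta$. Two distinct triangles $(i,j,k)$ and $(i',j',k')$ of this kind have a pair of crossing sides. Indeed, up to exchanging them, one of the following holds:
$$
i<i'<j<k',\qquad i'<j<j'<k,\qquad i<j'<k<k' .
$$
Hence $[\lambda_{ijk},\lambda_{i'j'k'}]\subset\cc_m$, whether or not the triangles are distinct. So (i) implies (ii), which clearly implies (iii).

Assume (iii), and take $B=(\{\alpha\},\{1\},\{2,\dots,n\},\{\beta\})$. This cabling fixes $e_0$ and $e_1$, and sends $e_2$ to $e_2+\dots+e_n$. So $\xi^B\in\n\cap\kk_m=\rr_m$. Setting $e_3=\dots=e_n=0$ gives $\xi\in\rr_5=[\lambda,\lambda]$.

For the last claim, let $\xi$ have degree at most $d$, and take $n=2d$. Let $B_\alpha=\{\alpha\}$ and $B_\beta=\{\beta\}$, and let $B_1$ and $B_2$ consist of the odd and the even numbers in $\{1,\dots,n\}$. Every word $w$ in $Y_1\sqcup Y_2$ of length at most $d$ arises from a monotone word $\tilde w$ in $Y$ by reducing the colours modulo $2$. The coefficient of $\tilde w$ in $\xi^B$ is the coefficient of $w$ in $\xi$. It vanishes because $\xi^B\in\n\cap\kk_m\subset T_0$.
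\end{proof}

\begin{Rem}
We do not decide whether the double shuffle relations imply the pentagon equation. The corollary shows that polylogs on ordered cablings see exactly the former, in any number $n\geq2$ of variables, while polylogs on arbitrary cablings see all of the latter.
\end{Rem}

\end{document}
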